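# Łojasiewicz exponents and the Morse–Bott property: rigidity without analyticity or Fredholm hypotheses, and the complete list of analytic exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan proved that an analytic function whose Hessian is Fredholm of index zero, and whose Łojasiewicz exponent is 1/2, is Morse–Bott. We remove both analyticity and the Fredholm hypothesis. In particular, a C² function on a Hilbert space is Morse–Bott near a critical point if and only if it satisfies the gradient inequality with exponent 1/2. For $C^{2,\alpha}$ functions, any exponent below the sharp threshold $(1+\alpha)/(2+\alpha)$ suffices. In Feehan's analytic setting we determine all possible optimal exponents. Over ℂ there is a second gap, $(2/3,3/4)$, which is absent over ℝ, and there are no further gaps.

## 1. Introduction

### Setting

Let $X,Y$ be Banach spaces over $\mathbb F=\mathbb R$ or $\mathbb C$, with a continuous embedding $Y\subset X^*$, normalized so that $|\langle y,v\rangle|\le\|y\|\|v\|$. Let $f$ be a function near $0\in X$ whose derivative $M=f'$ is a $C^1$ map into $Y$. Assume $f(0)=0$ and $M(0)=0$. For $Y=X^*$, the regularity assumption just says that $f$ is $C^2$. Put
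$$A=M'(0),\qquad K=\ker A,\qquad Z=M^{-1}(0).$$
For a subspace $T\subset X$, let $T^\circ=\{y\in Y:y|_T=0\}$. The Hessian $A$ is symmetric, so $\operatorname{Ran}A\subset K^\circ$.

For $\theta\in[1/2,1)$, the gradient inequality is
$$\|M(x)\|\ge c|f(x)|^\theta\quad\text{near }0,\text{ for some }c>0.\tag{$L_\theta$}$$

We call $f$ **Morse–Bott near 0** if $Z$ is a $C^1$ submanifold near $0$, with complemented tangent spaces, and
$$T_xZ=\ker M'(x),\qquad \operatorname{Ran}M'(x)=(T_xZ)^\circ$$
for all $x\in Z$ near $0$. For $Y=X^*$ this is [F, Definition 1.5], with $C^1$ submanifolds in place of $C^2$ ones.

### Best previous results

- Feehan [F, Theorems 1 and 2] proved that $(L_{1/2})$ implies the Morse–Bott property if $f$ is **analytic** and $A$ is **Fredholm of index zero**.
- Rebjock and Boumal [RB] proved this implication for $C^2$ functions, in **finite dimensions** and at **local minima**.
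- Haraux and Jendoubi [HJ] showed that a **quadratic form** on a Hilbert space satisfies a gradient inequality exactly when its operator has closed range.
- Amdeberhan and Hà [AH] showed, in the **real analytic Fredholm** setting, that the optimal exponent is rational. They also showed that it equals $1/2$ in the Morse–Bott case and is at least $2/3$ otherwise.

### New results

We use the remainder condition
$$\|M(x)-Ax\|=o\big(\|x\|^{\theta/(1-\theta)}\big).\tag{$R_\theta$}$$
It holds automatically for $\theta=1/2$. If $M'$ is $\alpha$-Hölder, $0<\alpha\le1$, it holds for all $\theta<(1+\alpha)/(2+\alpha)$.

**Theorem 1.** *Assume $(L_\theta)$ and $(R_\theta)$ for some $\theta\in[1/2,1)$, and assume one of the following.*

- (a) *$Y=X^*$ and $A$ is weakly compact.*
- (b) *$A$ is Fredholm of index zero and $Y$ separates the points of $K$.*
- (c) *$Y$ is a real Hilbert space, the pairing is its inner product, and $A$ is self-adjoint in $Y$ with domain $X$, which carries the graph norm.*

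*Then:*

1. *$\operatorname{Ran}A=K^\circ$. In particular, the range is closed.*
2. *$(L_{1/2})$ holds, and $\operatorname{dist}(x,Z)\le C\|M(x)\|$ near $0$.*
3. *$\operatorname{dist}(k,Z)=o(\|k\|)$ for $k\in K$, and $\operatorname{dist}(z,K)=o(\|z\|)$ for $z\in Z$.*
4. *If $K$ is complemented, which is automatic in (b) and (c), then $f$ is Morse–Bott near $0$. The manifold $Z$ is $C^k$ or analytic if $M$ is.*

Case (b) is the setting of [F] and [AH], without analyticity. The separation condition is automatic if $Y=X^*$. It is contained in the hypotheses of [AH]. It is not stated in [F, Theorem 2], but it is needed there too (see §4).

Weak compactness is automatic if $X$ is reflexive. It is also automatic at a local minimum in any real Banach space, because a semidefinite $A$ factors through the Hilbert space defined by $\langle Av,w\rangle$. This leads to the following characterization.

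**Corollary 2.** *Let $f$ be $C^2$ and $Y=X^*$. Suppose that $X$ is reflexive, or that $\mathbb F=\mathbb R$ and $0$ is a local minimum. Then $f$ is Morse–Bott near $0$ if and only if $K$ is complemented and $(L_{1/2})$ holds. If $f$ is $C^{2,\alpha}$, one may replace $1/2$ by any $\theta\in[\frac12,\frac{1+\alpha}{2+\alpha})$.*

On a Hilbert space, therefore, no hypothesis on the Hessian is needed. Its nullity, index and coindex may all be infinite.

Our second theorem concerns the analytic case. Let $\theta(f)$ be the infimum of the $\theta\in[1/2,1)$ for which $(L_\theta)$ holds.

**Theorem 3.** *Let $f$ range over all functions for which $M$ is analytic and (b) holds. The set of values of $\theta(f)$ is exactly*
$$\{\tfrac12,\tfrac23\}\cup\big(\mathbb Q\cap[\tfrac34,1)\big)\quad\text{if }\mathbb F=\mathbb C,$$
$$\{\tfrac12\}\cup\big(\mathbb Q\cap[\tfrac23,1)\big)\quad\text{if }\mathbb F=\mathbb R.$$
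*Each value is attained by a polynomial in finitely many variables with an isolated critical point at $0$.*

So over ℂ, every exponent below $3/4$ improves to $2/3$, however singular the critical set is. Rationality and the gap $(1/2,2/3)$ were known, and the real examples are elementary. The parts that are new, to my knowledge, are the gap $(2/3,3/4)$ for arbitrary critical sets and the complex realization of every rational in $[3/4,1)$.

For an isolated complex singularity, let $\mathcal L$ be the best exponent in $|\nabla f(x)|\ge c|x|^{\mathcal L}$. Teissier [T] showed that $\theta(f)=\mathcal L/(\mathcal L+1)$. Theorem 3 therefore shows that the values of $\mathcal L$, over all dimensions, are exactly $1$, $2$ and the rationals $\ge3$. In two variables there are further arithmetic restrictions [GP].

We write $\lesssim$ and $\asymp$ for inequalities up to positive constant factors.

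## 2. The range of the Hessian

In §2 and §3 we assume the hypotheses of Theorem 1. Put
$$\beta=\frac{\theta}{1-\theta}\ge1,\qquad \eta(r)=\sup_{\|x\|\le r}\|M(x)-Ax\|=o(r^\beta).$$

**Proposition 4.** *We have $\operatorname{Ran}A=K^\circ$, and there is $B\ge1$ such that*
$$\operatorname{dist}(y,\operatorname{Ran}A)\le B\,\|y|_K\|_{K^*}\qquad(y\in Y).\tag{1}$$

**Proof in case (b).** The restriction map $Y\to K^*$ is onto, since $Y$ separates the points of the finite-dimensional space $K$. Hence $\operatorname{codim}K^\circ=\dim K=\operatorname{codim}\operatorname{Ran}A$, so $K^\circ=\operatorname{Ran}A$. The isomorphism $Y/K^\circ\to K^*$ gives (1). This case uses neither $(L_\theta)$ nor $(R_\theta)$. ∎

For the other two cases, define
$$\sigma(a)=\sup\{|\langle Av,w\rangle|:\ \|v\|,\|w\|\le1,\ \|Av\|,\|Aw\|\le a\}.$$

**Lemma 5.** *$\sigma(a)=o(a)$ as $a\to0$.*

**Proof.** Let $p=1/\theta$, so that $p\beta=\beta+1$. Suppose $\|v\|\le1$ and $\|Av\|\le a$. For small $r>0$, integrating $M$ along $[0,rv]$ and applying $(L_\theta)$ gives
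$$\tfrac12r^2|\langle Av,v\rangle|\le|f(rv)|+r\eta(r)\le c^{-p}(ra+\eta(r))^p+r\eta(r).$$
Polarization, using the vectors $(v\pm w)/2$, yields
$$\sigma(a)\le4r^{-2}\big[c^{-p}(ra+\eta(r))^p+r\eta(r)\big].$$
If $\theta=1/2$, let $r\to0$ to get $\sigma(a)\le4a^2/c^2$.

If $\theta>1/2$, fix $\delta>0$ and define $r$ by $a=\delta r^{\beta-1}$. This gives $\limsup_{a\to0}\sigma(a)/a\le4c^{-p}\delta^{p-1}$. Now let $\delta\to0$. ∎

**Proof of Proposition 4 in case (c).** Suppose the spectrum of $A$ contains nonzero points $\lambda_n\to0$. Choose $v_n$ of graph norm one in the spectral subspace of the interval between $\lambda_n/2$ and $2\lambda_n$. Then
$$\|Av_n\|\le2|\lambda_n|,\qquad \|v_n\|_Y\to1,\qquad |\langle Av_n,v_n\rangle|\ge\tfrac12|\lambda_n|\,\|v_n\|_Y^2 .$$
This contradicts Lemma 5. So $0$ is not an accumulation point of the spectrum, and $\operatorname{Ran}A$ is the orthogonal complement of $K$ in $Y$. The norms of $X$ and $Y$ agree on $K$, so (1) holds with $B=1$. ∎

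**Proof of Proposition 4 in case (a).** In place of spectral theory we use Peetre's $K$-functional from interpolation theory. For $t>0$ set
$$\kappa_t(v)=\inf_{u\in X}\big(\|u\|+t\|A(v-u)\|\big),\qquad n_t(v)=\max(\|v\|,t\|Av\|).$$
Then $\kappa_t$ is a seminorm, and $\kappa_t(v)\le\min(\|v\|,t\|Av\|)$.

*Step 1.* Let $D$ be the norm closure of the image under $A$ of the unit ball of $X$. It is weakly compact, hence weak\* compact. Let $D_0$ be the closed unit ball of $X^*$. The set $tD+D_0$ is absolutely convex and weak\* compact. By symmetry of $A$, its support function is
$$w\mapsto t\|Aw\|+\|w\|\ge n_t(w).$$
Since $|\langle Av,w\rangle|\le\sigma(1/t)n_t(v)n_t(w)$, Hahn–Banach separation in the weak\* topology gives
$$Av\in\sigma(1/t)n_t(v)\,(tD+D_0).$$
Hence $\kappa_t(v)\le2t\sigma(1/t)n_t(v)$. By Lemma 5 there is $t_0>0$ such that
$$\kappa_t(v)\le\tfrac1{100}n_t(v)\qquad(t\ge t_0,\ v\in X).\tag{2}$$

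*Step 2.* Fix $v$ with $Av\ne0$, and let $S=\sup_{t>0}t^{-1/2}\kappa_t(v)\in(0,\infty)$. For each $s>0$ choose $u_s$ with
$$\|u_s\|+s\|A(v-u_s)\|\le2Ss^{1/2}.\tag{3}$$
For $t\ge t_0$, put $d=u_{64t}-u_{t/64}$. By (3), $n_t(d)\le17St^{1/2}$. Writing $v=u_{t/64}+d+(v-u_{64t})$ and applying (2) to $d$, we get
$$\kappa_t(v)\le\big(\tfrac14+\tfrac{17}{100}+\tfrac14\big)St^{1/2}.$$
The factor in parentheses is less than one. So the supremum defining $S$ equals the supremum over $t\le t_0$, and therefore $S\le t_0^{1/2}\|Av\|$. Taking $s=16t_0$ in (3) gives a vector $u$ with
$$\|u\|\le8t_0\|Av\|,\qquad\|A(v-u)\|\le\tfrac12\|Av\|.$$

*Step 3.* Apply Step 2 to $v-u$, repeat, and sum the resulting series. We obtain $\tilde u$ with $A\tilde u=Av$ and $\|\tilde u\|\le16t_0\|Av\|$. Thus $\operatorname{Ran}A$ is closed, and $\operatorname{dist}(v,K)\le16t_0\|Av\|$ for all $v$.

If $y\in K^\circ$, it follows that $|\langle y,v\rangle|\le16t_0\|y\|\|Av\|$ for all $v$. Separation gives $y\in16t_0\|y\|D\subset\operatorname{Ran}A$. Finally, $\operatorname{dist}(y,K^\circ)=\|y|_K\|$ for every $y\in X^*$, by Hahn–Banach. This proves (1). ∎

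## 3. The critical set

Write $m(x)=\|M(x)\|$. By the open mapping theorem, there is $L\ge1$ such that each $y\in\operatorname{Ran}A$ equals $Av$ for some $v$ with $\|v\|\le L\|y\|$. For $0<\varepsilon\le1/4$, define
$$\Sigma_\varepsilon=\{x:\operatorname{dist}(M(x),\operatorname{Ran}A)\ge\varepsilon m(x)\}\supset Z.$$
This set replaces the Lyapunov–Schmidt manifold, and its definition needs no projections.

**Proposition 6.** *For each $\varepsilon\in(0,1/4]$, the sets $\Sigma_\varepsilon$ and $Z$ coincide near $0$.*

A related alignment of the gradient with the range of the Hessian is used in [RB]. Our proof combines the Lyusternik–Graves iteration with Łojasiewicz's length estimate, run in the direction of increasing $|f|$.

**Proof.** Set
$$\gamma=\frac{\varepsilon}{2B},\qquad R=\frac{2(16L+1)}{\gamma},\qquad\delta=\min\Big(\frac1{8L},\frac{\gamma}{2R}\Big).$$
Fix a ball $\Omega$ about $0$ on which $(L_\theta)$ holds and $\|M'-A\|\le\delta$. For $x,x+v\in\Omega$,
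$$\|M(x+v)-M(x)-Av\|\le\delta\|v\|.\tag{4}$$
The moves in Steps 1 and 2 displace $x$ by at most a fixed multiple of $m(x)$. So there is $r_0>0$ such that they stay in $\Omega$ whenever $\|x\|\le r_0$.

*Step 1: moving to $\Sigma_\varepsilon$.* Suppose $x\notin\Sigma_\varepsilon$. Choose $v$ with $\|M(x)-Av\|<\varepsilon m(x)$ and $\|v\|\le2Lm(x)$. By (4), for $0\le s\le1$,
$$m(x-sv)\le(1-s+s\varepsilon+2s\delta L)\,m(x)\le(1-s/2)\,m(x).$$
Replace $x$ by $x-v$ and repeat. Either we reach $\Sigma_\varepsilon$ after finitely many steps, or the iterates converge to a point of $Z\subset\Sigma_\varepsilon$. The polygonal path has length at most $4Lm(x)$, and $m\le m(x)$ along it. Its endpoint $\hat x\in\Sigma_\varepsilon$ therefore satisfies
$$\|\hat x-x\|\le4Lm(x),\qquad m(\hat x)\le m(x),\qquad|f(\hat x)-f(x)|\le4Lm(x)^2.\tag{5}$$
For $x\in\Sigma_\varepsilon$, put $\hat x=x$.

*Step 2: increasing $|f|$ within $\Sigma_\varepsilon$.* Let $x\in\Sigma_\varepsilon\setminus Z$ and $m=m(x)$. Choose a scalar $\omega$ with $|\omega|=1$ and $\omega f(x)=|f(x)|$. By (1), there is a unit vector $k\in K$ for which $\omega\langle M(x),k\rangle$ is real and at least $\gamma m$.

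Put $x'=x+Rmk$. Since $Ak=0$, (4) gives $\|M-M(x)\|\le\gamma m/2$ on the segment $[x,x']$. Hence $m(x')\le2m$, and
$$|f(x')|\ge\operatorname{Re}\,\omega f(x')\ge|f(x)|+\tfrac12\gamma Rm^2=|f(x)|+(16L+1)m^2.$$
Apply Step 1 to $x'$ and call the result $x^+\in\Sigma_\varepsilon$. With $R_1=R+8L$, we obtain
$$\|x^+-x\|\le R_1m,\qquad m(x^+)\le2m,\qquad|f(x^+)|\ge|f(x)|+m^2.\tag{6}$$
In particular $f(x^+)\neq0$, so $x^+\notin Z$ by $(L_\theta)$.

*Step 3: iteration.* Let $r\le r_0$, and suppose that $x_0\in\Sigma_\varepsilon\setminus Z$ has $\|x_0\|\le r/2$. Define $x_{n+1}=x_n^+$ as long as $\|x_n\|\le r$. Write $m_n=m(x_n)$ and $a_n=|f(x_n)|$.

Suppose $x_0,\dots,x_j$ all have norm at most $r$. For $n\le j$, (6) and $(L_\theta)$ give $ca_{n+1}^\theta\le2m_n$. Hence
$$m_n\le\frac{a_{n+1}-a_n}{m_n}\le\frac2c\,\frac{a_{n+1}-a_n}{a_{n+1}^\theta}\le\frac2c\int_{a_n}^{a_{n+1}}s^{-\theta}\,ds.$$
Since $x_j\in\Sigma_\varepsilon$, we also have $\varepsilon m_j\le\|M(x_j)-Ax_j\|\le\eta(r)$. Therefore
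$$\sum_{n=0}^jm_n\lesssim a_{j+1}^{1-\theta}\lesssim m_j^{1/\beta}\lesssim\eta(r)^{1/\beta}=o(r),$$
with constants independent of $j$, $r$ and $x_0$.

Fix $r$ so small that this bound is at most $r/(2R_1)$. Then (6) gives $\|x_{j+1}\|\le r$. So the sequence never stops, and $\sum m_n<\infty$. But $m_n\ge ca_n^\theta\ge ca_1^\theta>0$ for all $n\ge1$. This contradiction shows that $\Sigma_\varepsilon\setminus Z$ has no point of norm at most $r/2$. ∎

**Proof of Theorem 1.** Part 1 is Proposition 4.

For part 2, take $\varepsilon=1/4$. For small $x$, Proposition 6 gives $\hat x\in Z$, and $(L_\theta)$ gives $f(\hat x)=0$. By (5),
$$\operatorname{dist}(x,Z)\le4Lm(x),\qquad|f(x)|\le4Lm(x)^2.$$

For part 3, if $k\in K$ then $\operatorname{dist}(k,Z)\le4Lm(k)=o(\|k\|)$. If $z\in Z$ then $\operatorname{dist}(z,K)\le L\|Az\|=o(\|z\|)$.

For part 4, write $X=K\oplus X_0$. There is a bounded projection $P$ of $Y$ onto $\operatorname{Ran}A=K^\circ$. In case (a), take the adjoint of the projection onto $X_0$ along $K$. In case (b) the range has finite codimension, and in case (c) $Y$ is a Hilbert space.

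The map $A:X_0\to\operatorname{Ran}A$ is an isomorphism. By the implicit function theorem, near $0$,
$$\Gamma:=\{x:PM(x)=0\}=\{\xi+\psi(\xi):\xi\in K\text{ small}\},\tag{7}$$
where $\psi$ takes values in $X_0$, is as regular as $M$, and satisfies $\psi(0)=0$ and $\psi'(0)=0$. For $y\in\ker P$,
$$\|y\|\le\|1-P\|\operatorname{dist}(y,\operatorname{Ran}A)\le B\|1-P\|\,\|y|_K\|.\tag{8}$$
Thus $Z\subset\Gamma\subset\Sigma_\varepsilon$ for a sufficiently small $\varepsilon$. Proposition 6 gives $Z=\Gamma$ near $0$.

Now let $x=\xi+\psi(\xi)$ be small, and put $T=T_xZ$. Then $T\subset\ker M'(x)$ and $X=T\oplus X_0$. Moreover, $PM'(x):X_0\to\operatorname{Ran}A$ is an isomorphism. Hence $\ker M'(x)=T$, and symmetry gives $\operatorname{Ran}M'(x)\subset T^\circ$.

Conversely, given $y\in T^\circ$, choose $v\in X_0$ such that $y_1=y-M'(x)v\in\ker P$. Since $y_1\in T^\circ$, we have $\langle y_1,k\rangle=-\langle y_1,\psi'(\xi)k\rangle$ for $k\in K$. As $\psi'(\xi)$ is small, (8) forces $y_1=0$. So $\operatorname{Ran}M'(x)=T^\circ$. ∎

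**Proof of Corollary 2.** One direction is Theorem 1(a). The other is the standard implication (compare [F, Theorem 6]), which we recall.

If $f$ is Morse–Bott, then $X=K\oplus X_0$, the operator $A$ is bounded below on $X_0$, and $Z$ is locally a $C^1$ graph over $K$ on which $f=0$. Write a small $x$ as $z+v$, with $z\in Z$ and $v\in X_0$ small. Then $m(x)\gtrsim\|v\|$ and $|f(x)|\lesssim\|v\|^2$. This gives $(L_{1/2})$, and hence $(L_\theta)$ for every $\theta\ge1/2$. ∎

## 4. Sharpness of Theorem 1

**The exponent.** The function $|x|^{2+\alpha}$ on ℝ is locally $C^{2,\alpha}$ and satisfies $(L_\theta)$ with $\theta=(1+\alpha)/(2+\alpha)$. It is not Morse–Bott. So the threshold in Corollary 2 is sharp, and $o$ cannot be replaced by $O$ in $(R_\theta)$.

**Regularity.** The function $\max(|y|-x^2,0)^2$ on $\mathbb R^2$ satisfies $(L_{1/2})$. Its gradient is locally Lipschitz and is differentiable at $0$. Its critical set $\{|y|\le x^2\}$ is not a manifold.

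**Weak compactness in (a).** On $X=\ell^1\oplus c_0\oplus\mathbb F^2$, consider the cubic polynomial
$$f(e,a,b)=\sum_je_j(a_j+b_1b_2).$$
Here $\partial_af=e\in\ell^1$ and $\partial_ef=(a_j+b_1b_2)_j\in\ell^\infty$. Thus $|f|\le\|\partial_af\|\,\|\partial_ef\|$, and $(L_{1/2})$ holds. But $Z=\{e=0,\ a=0,\ b_1b_2=0\}$ is not a manifold.

**Separation in (b).** In the last example, $M$ is an analytic map into $Y=\mathbf c\oplus\ell^1\oplus\mathbb F^2$, where $\mathbf c$ is the space of convergent sequences. The operator $A(e,a,b)=(a,e,0)$ has a two-dimensional kernel and a three-dimensional cokernel. Add to $X$ one more variable, on which $f$ does not depend and which $Y$ annihilates. Then $A$ has index zero and $(L_{1/2})$ holds, but $Z$ is still singular.

**The complement in part 4.** Let $T:\ell^1\to\ell^2$ be a bounded surjection of real spaces, and let $f(x)=\|Tx\|^2$. Then (a) holds, and $(L_{1/2})$ holds because $T^*$ is bounded below. The kernel $K=\ker T$ is not complemented, since $\ell^1$ contains no copy of $\ell^2$.

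## 5. The second gap over ℂ

From now on, $M$ is analytic and (b) holds.

### Reduction to finite dimensions

This step is known (see [F] and [AH, Theorem 2.4]), and we recall it briefly. In case (b), (7) and (8) hold without any gradient inequality. Let $g(\xi)=f(\bar x)$, where $\bar x=\xi+\psi(\xi)$. By (8) and $\psi'(0)=0$, we have $\|g'(\xi)\|\asymp m(\bar x)$.

For small $x=\bar x+v$ with $v\in X_0$, we have $\|v\|\lesssim\|PM(x)\|\lesssim m(x)$. It follows that $m(\bar x)\lesssim m(x)$ and $|f(x)-g(\xi)|\lesssim m(x)^2$. So $f$ and $g$ satisfy $(L_\theta)$ for the same $\theta\in[1/2,1)$. If $g\equiv0$, then $\theta(f)=1/2$.

In the complex case we may therefore assume that $f\not\equiv0$ is holomorphic on a ball $U\subset\mathbb C^n$ about $0$. We shrink $U$ so that $f$ vanishes on its critical set.

### An extremal arc that stays close to its starting point

**Lemma 7.** *There are integers $a>b\ge1$, a critical point $q$, and a holomorphic arc $\gamma$, such that $b/a$ is the least exponent in the gradient inequality at $0$, and*
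$$\operatorname{ord}_tf(\gamma(t))=a,\qquad\operatorname{ord}_t\nabla f(\gamma(t))=b,\qquad\gamma(t)=q+O(t^{a-b}).$$

The point $q$ need not be $0$. The last estimate is the essential one. For isolated singularities, such arcs come from Teissier's polar curves [T]. For general critical sets we use the Legendrian nature of limits of tangent hyperplanes, an idea familiar from work on Thom's condition [HMS].

**Proof.** *Step 1: the divisorial formula* (Lejeune-Jalabert and Teissier [LT]). Let $\pi:W\to U$ be the normalized blow-up of the Jacobian ideal $J=(\partial_1f,\dots,\partial_nf)$. Then $W$ is normal of dimension $n$, the map $\pi$ is proper and surjective, and $J\mathcal O_W$ is locally principal. The blow-up is the closure of the graph of $[\nabla f]$, so the map
$$(\pi,[\nabla f\circ\pi]):W\to U\times\mathbb P^{n-1}\tag{9}$$
is finite.

Only finitely many irreducible components $E$ of the divisor of $J\mathcal O_W$ meet $\pi^{-1}(0)$. Let $a_E,b_E\ge1$ be the orders of $f\circ\pi$ and of $J\mathcal O_W$ along $E$. Choose $E$ among these components to maximize $b_E/a_E$, and write $a=a_E$, $b=b_E$.

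If $h$ is a local generator of $J\mathcal O_W$ near a point of $\pi^{-1}(0)$, then $(f\circ\pi)^b/h^a$ has no pole along any divisor. By normality it is holomorphic. Properness now gives $|f|^{b/a}\lesssim|\nabla f|$ near $0$. No smaller exponent works, because every neighbourhood of $\pi^{-1}(0)$ contains generic points of $E$.

*Step 2: coordinates.* Near a generic point of $E$, choose coordinates $(t,u)\in\mathbb C\times\mathbb C^{n-1}$, centred there, with $E=\{t=0\}$ and $f\circ\pi=t^a$. Write $x=\pi(t,u)$. After reordering the coordinates of $\mathbb C^n$,
$$\nabla f\circ\pi=(\text{unit})\cdot t^b\,(\xi_1,\dots,\xi_{n-1},1),$$
with $\xi_i$ holomorphic. Since (9) is finite and the point is generic, $u\mapsto(x(0,u),\xi(0,u))$ is an immersion.

Put $\ell=a-b$. Pulling back $df=\sum\partial_if\,dx_i$ gives
$$dx_n+\sum_{i<n}\xi_i\,dx_i=\rho\,t^{\ell-1}dt,\tag{10}$$
where $\rho$ is a unit. The left side is holomorphic, so $\ell\ge1$.

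*Step 3: choice of the arc.* Let $\Phi=(x_1,\dots,x_{n-1},\xi_1,\dots,\xi_{n-1})$, and let $\omega=\sum_{i<n}d\xi_i\wedge dx_i$ be the standard symplectic form on $\mathbb C^{2n-2}$. By (10), $\partial_{u_j}x_n=-\sum_{i<n}\xi_i\partial_{u_j}x_i$. The immersion property therefore shows that the $n-1$ vectors $\partial_{u_j}\Phi$ are linearly independent near $(0,0)$.

The exterior derivative of (10) is $\Phi^*\omega=t^{\ell-1}d\rho\wedge dt$. Thus
$$\omega(\partial_{u_i}\Phi,\partial_{u_j}\Phi)=0,\qquad\omega(\partial_{u_j}\Phi,\partial_t\Phi)=t^{\ell-1}\partial_{u_j}\rho.$$
So the vectors $\partial_{u_j}\Phi$ span a Lagrangian subspace $\Lambda(t,u)$. The linear map $v\mapsto(\omega(\partial_{u_j}\Phi,v))_j$ is onto $\mathbb C^{n-1}$ and has kernel $\Lambda$.

Choose a holomorphic vector $e(t,u)$ with $\omega(\partial_{u_j}\Phi,e)=\partial_{u_j}\rho$ for all $j$. Then $\partial_t\Phi-t^{\ell-1}e\in\Lambda$. Hence there are holomorphic functions $c_j(t,u)$ with
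$$\partial_t\Phi+\sum_jc_j\,\partial_{u_j}\Phi=t^{\ell-1}e.$$
Solve $u_j'(t)=c_j(t,u(t))$ with $u(0)=0$, and put $\gamma(t)=\pi(t,u(t))$ and $q=\gamma(0)$. Along this arc, $d\Phi/dt=O(t^{\ell-1})$. By (10), also $dx_n/dt=O(t^{\ell-1})$. So $\gamma(t)=q+O(t^\ell)$. The orders of $f\circ\gamma$ and $\nabla f\circ\gamma$ are $a$ and $b$ by Step 2. ∎

**Proposition 8.** *Over ℂ, the number $\theta(f)$ is rational and lies in $\{1/2,2/3\}\cup[3/4,1)$.*

**Proof.** Take $a,b,q,\gamma$ from Lemma 7, and put $\ell=a-b$. Since $f(x)=O(|x-q|^2)$, we have $a\ge2\ell$. Thus $b/a\ge1/2$, and $\theta(f)=b/a=1-\ell/a$.

Assume $\theta(f)>1/2$, that is, $2b>a$. By the splitting lemma, there are holomorphic coordinates $(z,y)$ centred at $q$ in which
$$f=\sum_iz_i^2+g(y),\qquad g(y)=G(y)+O(|y|^4),$$
where $G$ is a cubic form, possibly zero. Write $\gamma=(z(t),y(t))$. Since $\partial_zf=2z$, we have $z(t)=O(t^b)$. As $2b>a$, the function $g(y(t))$ has order exactly $a$. By Lemma 7, $y(t)=t^\ell v(t)$ with $v$ holomorphic. Hence $a\ge3\ell$.

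Suppose $3\ell<a<4\ell$. Then $G(y(t))=g(y(t))+O(t^{4\ell})$ has order exactly $a$. Since $b=a-\ell<3\ell$, we also have
$$\nabla G(y(t))=\nabla g(y(t))+O(t^{3\ell})=O(t^b).$$
Put $k=a-3\ell=b-2\ell\ge1$. By homogeneity, $G(v(t))$ has order exactly $k$, while $\nabla G(v(t))=O(t^k)$. The first fact says that $\frac d{dt}G(v(t))$ has order $k-1$. The second, with the chain rule, says that it has order at least $k$. This is a contradiction.

Hence $a=3\ell$ or $a\ge4\ell$, which means $\theta(f)=2/3$ or $\theta(f)\ge3/4$. ∎

## 6. Realization of all remaining exponents

The functions $x^2,x^3,x^4$ have exponents $1/2,2/3,3/4$ over either field.

### The real case

By [AH], the real exponents are rational and avoid $(1/2,2/3)$. Write a given rational $\theta\in(2/3,1)$ as $2k/n$ with positive integers $k,n$, so that $2k<n<3k$. Let
$$f(x,y)=y^3+x^{2k}y+x^n,\qquad F=\partial_yf=3y^2+x^{2k}.$$
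Near $0$,
$$|f|\le F^{3/2}+F^{n/(2k)}\le2F^{1/\theta},$$
so $(L_\theta)$ holds. On the line $y=0$ we have $f=x^n$ and $|\nabla f|\asymp x^{2k}$. Hence $\theta(f)=\theta$. The critical point is isolated because $F$ vanishes only at $0$.

### The complex case

Write a given rational $\theta\in(3/4,1)$ as
$$\theta=\frac{2+\nu}{3+\nu},\qquad\nu>1\text{ rational},$$
and put $w=1-1/\nu\in(0,1)$. We construct a cubic hypersurface with exactly one singular point, and then add one quartic term to its equation.

Call a polynomial $H(u_1,\dots,u_n)$ *good* if:

- it is weighted homogeneous of degree $1$, with rational weights $w_i\in(0,1)$ and $w_1=w$;
- neither $H$ nor $H|_{u_1=0}$ has a critical point other than the origin.

The number $n$ of variables will grow during the construction.

**Step 1: a good polynomial exists.** Start with $w_1=w$, and define $a_j=\lfloor1/w_j\rfloor$ and $w_{j+1}=1-a_jw_j\in[0,w_j)$. These numbers have a common denominator, so eventually $w_{n+1}=0$. Then $a_n\ge2$. Put
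$$H=u_1^{a_1}u_2+\dots+u_{n-1}^{a_{n-1}}u_n+u_n^{a_n}.$$
Let $\mu_j$ be the $j$-th monomial, and $\mu_0=0$. At a critical point, $u_j\partial_jH=a_j\mu_j+\mu_{j-1}=0$ for all $j$. So all $\mu_j$ vanish, and $u_n=0$. The equations $\partial_nH=0,\dots,\partial_2H=0$ then give $u_{n-1}=\dots=u_1=0$ in turn. The restriction to $u_1=0$ is a shorter chain of the same kind (for $n=1$ the condition is vacuous). So $H$ is good.

**Step 2: lowering the degree.** Let $H$ be good. Let $y,z$ be new variables with positive rational weights summing to $1$. Let $P(u)$ and $Q(u)$ be weighted homogeneous with the weights of $y$ and $z$ respectively; we allow $P=0$. Then
$$H+(y+P)(z-Q)\tag{11}$$
is good, because $(u,y+P,z-Q)$ is a global coordinate system.

Suppose $H$ has a term $u_iu_jP$ of ordinary degree $k\ge4$. Apply (11) with $Q=u_iu_j$. This replaces the term by $yz-yu_iu_j+zP$, whose terms have degrees $2$, $3$ and $k-1$. After finitely many such steps, $\deg H\le3$.

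Call a variable *light* if its weight is less than $1/3$, and *heavy* otherwise. For each light variable $v$, use (11) to add $y_v(z_v-v^2)$. The new variable $y_v$ is heavy, and $z_v$ has twice the weight of $v$. Do the same for each new light variable. This process stops, because the weights double.

We now have a good $H$ of degree at most $3$ such that
$$\partial H/\partial y_v=z_v-v^2\quad\text{for every light variable }v.\tag{12}$$

**Step 3: a cubic with one singular point.** For constants $c_v$, put
$$H_c=H+\sum_{v\text{ heavy}}c_vv^3,\qquad G(t,x)=t^3H_c(x/t).$$
Then $G$ is a cubic form on $\mathbb C^{1+n}$. We use the same names for the coordinates of $x$ as for those of $u$.

By Bertini's theorem, a generic member of a linear system on $\mathbb P^n$ is nonsingular off the base locus. So for generic $c$, all heavy coordinates vanish at every zero of $\nabla G$. At such a zero, (12) gives $tz_v=v^2$ for each light $v$. Descending induction on the weight gives $x=0$. Thus $\nabla G$ vanishes only on the $t$-axis.

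Write $H_c=H_*+(\text{terms of weighted degree}>1)$. Here $H_*$ is $H$ plus the terms $c_vv^3$ with $v$ of weight exactly $1/3$. Goodness is an open condition on the coefficients, by compactness of the weighted unit sphere. We choose $c$ generic and so small that $H_*$ is good.

Let $e_1$ be the first coordinate vector. If $(t,u)\ne0$ and $\nabla H_*(u)+te_1=0$, then
$$t\ne0,\qquad u_1\ne0,\qquad H_*(u)=-w\,tu_1.\tag{13}$$
Indeed, if $t=0$ or $u_1=0$, goodness forces $u=0$, and then $t=0$. The last identity is the weighted Euler formula.

**Step 4: the gradient inequality.** Define
$$f(t,x)=G(t,x)+t^3x_1.$$
For $t\ne0$, write $u=x/t$. Direct differentiation and Euler's formula give
$$\begin{aligned}f&=t^3\,(H_c(u)+tu_1),\\ \nabla_xf&=t^2\,(\nabla H_c(u)+te_1),\\ \partial_tf+u\cdot\nabla_xf&=t^2\,(3H_c(u)+4tu_1).\end{aligned}\tag{14}$$
Give $t$ the weight $1-w=1/\nu$, and put
$$r=|t|^\nu+\sum_i|u_i|^{1/w_i}.$$
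The components of $\nabla H_*+te_1$ are weighted homogeneous of degrees $1-w_i$, and $3H_*+4tu_1$ is weighted homogeneous of degree $1$. These $n+1$ polynomials have no common zero on $\{r=1\}$: where the first $n$ vanish, (13) shows that the last equals $(4-3w)tu_1\ne0$.

By compactness and weighted scaling, for small $r>0$,
$$\sum_ir^{w_i-1}\big|(\nabla H_c+te_1)_i\big|+r^{-1}|3H_c+4tu_1|\gtrsim1,$$
since the terms of higher weight contribute $o(1)$. As $r^{1-w_i}\ge r$, (14) shows that there is $\delta>0$ such that, near $0$ in the cone $|x|\le\delta|t|$,
$$|\nabla f|\gtrsim|t|^2r\ge|t|^{2+\nu},\qquad|f|\lesssim|t|^3r.$$
Consequently, in this cone,
$$|f|\lesssim|t|\,|\nabla f|\lesssim|\nabla f|^{(3+\nu)/(2+\nu)}=|\nabla f|^{1/\theta}.$$

Outside the cone, Step 3 gives $|\nabla G|\gtrsim|(t,x)|^2$. Near $0$ this implies $|\nabla f|\gtrsim|(t,x)|^2\gtrsim|f|^{2/3}$. So $0$ is an isolated critical point of $f$, and $(L_\theta)$ holds.

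**Step 5: optimality.** The system $\nabla H_c(u)+te_1=0$ has $n$ equations in $n+1$ complex unknowns, and it is satisfied at the origin. It therefore has a sequence of nonzero solutions tending to $0$. Rescale them by the weights to $r=1$, and pass to a convergent subsequence.

The limit solves $\nabla H_*+te_1=0$. By (13), it has $t\ne0$ and $H_*+tu_1=(1-w)tu_1\ne0$. Along the subsequence before rescaling, we thus have $|t|^\nu\asymp r$ and $|H_c+tu_1|\asymp r$. By (14), at the points $(t,x)=(t,tu)$,
$$|f|\asymp|t|^{3+\nu},\qquad|\nabla f|\lesssim|t|^{2+\nu}.$$
No exponent smaller than $\theta$ is possible, so $\theta(f)=\theta$.

Together with Proposition 8 and the real case, this proves Theorem 3. ∎

## References

[AH] T. Amdeberhan and T. H. Hà, *Optimal Łojasiewicz–Simon exponents and the intrinsic singularities of analytic functionals*, arXiv:2609.29918 (2026).

[F] P. M. N. Feehan, *On the Morse–Bott property of analytic functions on Banach spaces with Łojasiewicz exponent one half*, Calc. Var. Partial Differential Equations 59 (2020), no. 87; arXiv:1803.11319.

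[GP] E. García Barroso and A. Płoski, *On the Łojasiewicz numbers*, C. R. Acad. Sci. Paris, Ser. I 336 (2003), 585–588.

[HJ] A. Haraux and M. A. Jendoubi, *The Łojasiewicz gradient inequality in the infinite-dimensional Hilbert space framework*, J. Funct. Anal. 260 (2011), 2826–2842.

[HMS] J.-P. Henry, M. Merle and C. Sabbah, *Sur la condition de Thom stricte pour un morphisme analytique complexe*, Ann. Sci. École Norm. Sup. 17 (1984), 227–268.

[LT] M. Lejeune-Jalabert and B. Teissier, *Clôture intégrale des idéaux et équisingularité*, Ann. Fac. Sci. Toulouse Math. 17 (2008), 781–859.

[RB] Q. Rebjock and N. Boumal, *Fast convergence to non-isolated minima: four equivalent conditions for C² functions*, arXiv:2303.00096.

[T] B. Teissier, *Variétés polaires I. Invariants polaires des singularités d'hypersurfaces*, Invent. Math. 40 (1977), 267–292.
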